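\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, theorem, latexsym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\noindent \textbf{Proof}\,\,}}{\hspace*{\fill}$\Box$\medskip}

\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\TT{\mathbb T}
\def\eps{\varepsilon}
\def\a{\alpha}
\def\ip#1#2{\langle #1,#2\rangle}
\def\ord{\operatorname{ord}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{On standard-like maps with first integrals\\ entire in the momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
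\maketitle

\begin{abstract}
We show that a standard-like map of the two-torus with a non-constant first integral that is entire in the momentum is a Suris map. In every dimension, a standard-like map that is completely integrable by such integrals is an orthogonal product of Suris maps.
\end{abstract}

\tableofcontents

\section{Introduction, main results and plan of the proof}

\subsection{Introduction and main results}

Let $\Gamma$ be a lattice of full rank in the Euclidean space $\rr^n$. Set
$$\TT=\rr^n/\Gamma,\qquad \Gamma^*=\{k\in\rr^n \ | \ \ip{k}{\Gamma}\subset2\pi\zz\}.$$
Let $V:\TT\to\rr$ be a $C^1$-smooth function. The {\it standard-like map} with potential $V$ is the map
$$T:(x,p)\mapsto(x+p',p'),\qquad p'=p+\nabla V(x),$$
of the torus $\TT\times\TT$. Its orbits are given by the solutions of the equation
$$x_{m+1}-2x_m+x_{m-1}=\nabla V(x_m),$$
which is both the leapfrog form of Newton's equation and the equilibrium condition in the Frenkel--Kontorova model. Chirikov's standard map and the four-dimensional Froeschl\'e map are of this type.

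For $n=1$ there is a family of integrable examples, found by Yu.B.Suris \cite{suris}. For a complex number $c$ with $|c|<1$ set
\begin{equation}\beta_c(t)=2\arg(1-ce^{-it}),\qquad B_c(t)=e^{i\beta_c(t)}=\frac{1-ce^{-it}}{1-\bar ce^{it}},\label{beta}\end{equation}
with the principal value of the argument. The function $\beta_c$ is real-analytic and $2\pi$-periodic, and its mean is zero.

\begin{definition} Let $|c|,|d|<1$. The {\it Suris potential} $S_{c,d}$ is the $2\pi$-periodic function with zero mean such that $S_{c,d}'=\beta_c+\beta_d$. In particular, $S_{0,0}=0$.
\end{definition}

The map with potential $S_{c,d}$ preserves the function
\begin{equation}\cos p-\Re\left((\bar c+\bar d)(e^{ix}+e^{i(x-p)})\right)+\Re\left(\bar c\,\bar d\,e^{i(2x-p)}\right).\label{surint}\end{equation}
The Suris potentials play among standard-like maps the role that ellipses play among billiards. The counterpart of the Birkhoff Conjecture consists of two questions. {\it For $n=1$, is every integrable potential a rescaled Suris potential? For $n\geq2$, is every integrable potential a sum of such potentials in mutually orthogonal variables?} We answer both questions positively for the following class of integrals.

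\begin{definition} \label{defent} An {\it entire integral} of the map $T$ is a $T$-invariant function
$$I(x,p)=\sum_{k\in\Gamma^*}b_k(x)e^{i\ip kp},$$
where the functions $b_k:\TT\to\cc$ are continuous and $\max|b_k|=O(e^{-N|k|})$ for every $N>0$.
\end{definition}

\begin{remark} The definition says that $I$ is entire in $p$, uniformly in $x$. It covers the trigonometric polynomials in $p$ of any degree, which are the analogues of the polynomial integrals of billiards. We do not restrict the growth of $I$ in the complex domain, and we do not assume that $V$ is small or analytic.
\end{remark}

\begin{theorem} \label{th1} Let $n=1$, $\Gamma=2\pi\zz$, and let the map $T$ have a non-constant entire integral. Then
$$V(x)=\nu^{-2}S_{c,d}(\nu x)+const$$
for some positive integer $\nu$ and some $c,d$ with $|c|,|d|<1$.
\end{theorem}

This is the one-dimensional case of our main result, which is the next theorem.

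\begin{theorem} \label{thn} For every $n$ and every $V\in C^1(\TT)$ there exists a subspace $W\subset\rr^n$ with the following properties.

(i) Each entire integral depends only on the orthogonal projections of $x$ and $p$ to $W$.

(ii) There exist $r\geq0$ pairwise orthogonal nonzero vectors $\a_1,\dots,\a_r\in\Gamma^*\cap W$, points $c_j$, $d_j$ of the open unit disk and a function $V_\perp$ on $W^\perp$ such that
\begin{equation}V(x)=\sum_{j=1}^r|\a_j|^{-2}S_{c_j,d_j}(\ip{\a_j}x)+V_\perp(x_\perp).\label{split}\end{equation}
Here $x_\perp$ is the orthogonal projection of $x$ to $W^\perp$.
\end{theorem}

Thus a single non-constant entire integral already forces the potential to split off a one-dimensional Suris summand, possibly equal to zero.

\begin{corollary} \label{corl} Let $T$ have $n$ functionally independent entire integrals in involution. Then $V$ has the form (\ref{split}) with constant $V_\perp$.
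\end{corollary}

Conversely, such a potential is integrable. Each summand gives an integral (\ref{surint}), and the components of $p$ orthogonal to all the $\a_j$ are conserved.

\begin{corollary} \label{core} Let $V$ extend to an entire function, for example, let it be a trigonometric polynomial. Then every entire integral is a function of the components of $p$ in the directions along which $V$ is constant.
\end{corollary}

For a class of one-dimensional potentials we can replace the integral by a much weaker dynamical assumption.

\begin{theorem} \label{thper} Let $n=1$, $\Gamma=2\pi\zz$, and let $e^{iV'(x)}$ be a rational function of $e^{ix}$. Suppose that $T$ has infinitely many periodic points of one and the same period, for example, a curve of such points. Then $V$ is as in Theorem \ref{th1}.
\end{theorem}

This class is dense among the smooth potentials. To see this, approximate $e^{iV'/2}$ by a trigonometric polynomial and take twice its argument, normalized to have zero mean.

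The proof of Theorem \ref{thn} adapts the scheme by which A.Glutsyuk and E.Shustin \cite{gs} showed that polynomially integrable outer billiards are elliptic. There the integral is even on each tangent line, with center at the tangency point. This {\it relative symmetry property} is complexified and examined at infinity, where it makes the branches of the curve quadratic. A global count of singularities then completes the proof.

The same symmetry is present here. Take two consecutive positions $(x,y)$ as coordinates and set $f(y)=2y+\nabla V(y)$. After a symmetrization, the integral is even on each fiber $y=const$, with center at $f(y)/2$. In Section 2 we deduce that the functions $e^{i\ip k{f}}$ are meromorphic on a complex torus, and that their zeros and poles lie on translated subtori (Theorem \ref{thdiv}). In Section 3 we examine the symmetry at infinity. Our integral is not algebraic, so Jensen's formula takes the place of Puiseux expansions and of B\'ezout's theorem. We find that $f$ is determined by its singularities and that their total weight is at most two in each direction (Theorem \ref{thinf}). In Section 4 we combine this bound with the integrality of the weights and prove all the results stated above.

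\begin{remark} Our method uses the extension of the integral to all complex momenta and its periodicity in $p$. Apart from the case covered by Theorem \ref{thper}, we do not treat integrals that are merely real-analytic or are defined only on an invariant annulus.
\end{remark}

\subsection{Historical remarks}

The search for integrable equations $x_{m+1}+x_{m-1}=f(x_m)$ was started by E.M.McMillan \cite{mcm}, who found rational functions $f$ admitting a biquadratic integral. See also the survey \cite{ves}. Suris \cite{suris} considered families of such equations that depend holomorphically on a small parameter $\eps$, and integrals of the form $\Phi_0+\eps\Phi_1$. Under this assumption he obtained three families of forces: rational, hyperbolic and trigonometric. The last one gives the potentials $S_{c,d}$. His theorem does not apply to an individual map. Multidimensional integrable examples with non-periodic potentials were constructed by R.I.McLachlan \cite{mcl} and by Suris \cite{suris2}.

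Several rigidity results are known for periodic potentials. M.Bialy and R.S.MacKay \cite{bmk} proved that the absence of conjugate points forces the potential to be constant. For $n=1$ and entire potentials, obstructions to integrability come from S.Ushiki's theorem on the absence of saddle connections \cite{ush}. C.Fierobe and D.Tsodikovich \cite{ft} proved a local rigidity theorem near Suris potentials. M.J.Ablowitz, R.Halburd and B.Herbst \cite{ahh} used Nevanlinna theory to show that an equation $X(z+1)X(z-1)=R(X(z))$ with rational $R$ can have a transcendental meromorphic solution of finite order only if $\deg R\leq2$. For $n=1$ our bound by two is a relative of theirs, but we do not assume that $R$ is rational. To our knowledge, the two questions above were open even for integrals that are trigonometric polynomials in $p$ of arbitrary degree.

For continuous time, V.V.Kozlov and D.V.Treshchev \cite{kt} proved that a trigonometric polynomial potential with a complete set of integrals polynomial in the momenta separates in orthogonal directions. Corollary \ref{corl} is a discrete-time analogue of their theorem, valid for arbitrary potentials.

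The use of evenness of an integral along lines goes back to S.Tabachnikov \cite{tab}. For Birkhoff billiards the polynomial version of the conjecture was posed by S.V.Bolotin and proved by M.Bialy, A.E.Mironov and A.Glutsyuk \cite{bm,gl}. The mechanism of Theorem \ref{thdiv}, where a closedness condition makes divisors linear, is familiar from the Ore--Sato theorem on hypergeometric terms. The means over tori used in Section 3 are the Ronkin functions, see \cite{ron}.

\section{Complexification of the force: singular divisors}

Set $G=\cc^n/\Gamma\simeq(\cc^*)^n$, and extend the scalar product to $\cc^n$ bilinearly. In the coordinates $(x,y)=(x_{m-1},x_m)$ one has $T=\sigma\circ\tau$, where
$$\sigma(x,y)=(y,x),\qquad \tau(x,y)=(f(y)-x,y),\qquad f(y)=2y+\nabla V(y).$$
Both $\sigma$ and $\tau$ are involutions. In these coordinates an integral $I$ becomes the function $F(x,y)=I(y,y-x)$. We write
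$$F(x,y)=\sum_{k\in\Gamma^*}a_k(y)e^{i\ip kx},\qquad S(F)=\{k \ | \ a_k\not\equiv0\}.$$

\begin{proposition} \label{prent} Every entire integral $F$ satisfies $F\circ\sigma=F\circ\tau$ and extends holomorphically to $G\times G$.
\end{proposition}

\begin{proof} The equality is a restatement of $F\circ\sigma\circ\tau=F$. By Definition \ref{defent}, $\max|a_k|=O(e^{-N|k|})$ for all $N$. The $k$-th Fourier coefficient of $F\circ\tau$ with respect to $x$ has modulus $|a_{-k}(y)|$, so it decays at the same rate. Since $F\circ\tau=F\circ\sigma$, the same is true for the Fourier coefficients of $F$ with respect to $y$. Hence the double Fourier coefficients $F_{kl}$ are both $O(e^{-N|k|})$ and $O(e^{-N|l|})$ for all $N$. Therefore the double Fourier series converges on $G\times G$.
\end{proof}

\begin{definition} A {\it symmetric integral} is a holomorphic function on $G\times G$ whose restriction to $\TT\times\TT$ is invariant under both $\sigma$ and $\tau$.
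\end{definition}

If $F$ is an entire integral, then $F+F\circ\sigma$ and $F\cdot(F\circ\sigma)$ are symmetric integrals. The $\tau$-invariance of a symmetric integral is the symmetry property mentioned in the introduction. In terms of Fourier coefficients it reads
\begin{equation}a_{-k}(y)=a_k(y)e^{i\ip k{f(y)}},\qquad y\in\TT.\label{sym}\end{equation}
In particular, $S(F)=-S(F)$.

Let $\Lambda\subset\Gamma^*$ be the subgroup generated by the sets $S(F)$ of all the symmetric integrals. Let $W$ be its real span. The group $\Lambda$ is finitely generated. Hence a generic linear combination of finitely many suitable symmetric integrals is a symmetric integral $F$ for which $S(F)$ generates $\Lambda$. We fix such an $F$.

\begin{proposition} \label{prsplit} Statement (i) of Theorem \ref{thn} holds for this subspace $W$. One has
$$V(y)=V_W(y_W)+V_\perp(y_\perp),$$
where $y_W$ is the orthogonal projection of $y$ to $W$ and $V_W$ is periodic with respect to the lattice $\Gamma_W=\{\gamma\in W \ | \ \ip{\Lambda}{\gamma}\subset2\pi\zz\}$.
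\end{proposition}

\begin{proof} A symmetric integral has its frequencies in $\Lambda$ with respect to $x$, and also with respect to $y$, by $\sigma$-invariance. So it is invariant under translation of either variable by $W^\perp+\Gamma_W$. Any entire integral is a root of a monic quadratic polynomial whose coefficients are symmetric integrals. It therefore takes at most two values on each translate of $W^\perp\times W^\perp$, and it is constant there, by continuity. This proves (i).

Let $k\in S(F)$ and $\gamma\in W^\perp+\Gamma_W$. The analytic function $a_k$ is nonzero on a dense subset of $\TT$. By (\ref{sym}) and continuity, $e^{i\ip k{\nabla V}}$ is invariant under translation by $\gamma$. So $\ip k{\nabla V(y+\gamma)-\nabla V(y)}$ is a constant. This constant is zero, since $\nabla V$ is bounded. Thus the $W$-component of $\nabla V$ is invariant under $W^\perp+\Gamma_W$. It follows that $V(y)-V(y_\perp)$ is a function $V_W$ of $y_W$ alone, with $\Gamma_W$-periodic gradient. Being bounded, $V_W$ is itself $\Gamma_W$-periodic.
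\end{proof}

If $W=0$, Theorem \ref{thn} is proved. Otherwise we replace $(\rr^n,\Gamma,V)$ by $(W,\Gamma_W,V_W)$. So until the end of Subsection 4.1 we assume that
\begin{equation}\text{the set } S=S(F) \text{ generates the lattice }\Gamma^*=\Lambda.\label{assum}\end{equation}

The real torus $\TT$ is a uniqueness set for meromorphic functions on $G$. By (\ref{sym}) and (\ref{assum}), for every $k\in\Lambda$ the function $e^{i\ip k{f}}$ extends to a meromorphic function $R_k$ on $G$, and
\begin{equation}R_{k+l}=R_kR_l,\qquad \overline{R_k(\bar y)}=R_k(y)^{-1},\qquad a_{-k}=a_kR_k.\label{rk}\end{equation}
A {\it singular divisor} is an irreducible component of the divisor of some $R_k$. It suffices to take $k$ in a basis of $\Lambda$, so the singular divisors form a locally finite family. On each line spanned by a vector of $\Lambda$ we fix one of its two primitive vectors.

\begin{theorem} \label{thdiv} The singular divisors form pairs
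$$Z_j=\{e^{i\ip{\a_j}y}=c_j\},\qquad \bar Z_j=\{e^{i\ip{\a_j}y}=1/\bar c_j\},$$
where $\a_j\in\Lambda$ is one of the chosen primitive vectors and $0<|c_j|<1$. There exist real numbers $m_j\neq0$ such that for all $k\in\Lambda$ one has
\begin{equation}\ord_{Z_j}R_k=-\ord_{\bar Z_j}R_k=e_j(k),\qquad e_j(k):=m_j\ip k{\a_j}\in\zz.\label{ej}\end{equation}
\end{theorem}

\begin{proof} On the open dense subset of $\TT$ that avoids the singular divisors, the function $V$ is analytic. There the symmetry of its Hessian gives
\begin{equation}\partial_l\log R_k=\partial_k\log R_l\qquad\text{for all } k,l\in\Lambda,\label{hess}\end{equation}
where $\partial_l$ is the derivative along $l$. This is an identity between meromorphic functions, so it holds on $G$.

Let $Z$ be a singular divisor. The map $k\mapsto\ord_ZR_k$ is a nonzero homomorphism $\Lambda\to\zz$. Hence it equals $\ip kv$ for some $v\in\rr^n\setminus\{0\}$. Let $g=0$ be a reduced equation of $Z$ near its generic point. The polar parts in (\ref{hess}) give
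$$\ip kv\,\partial_lg=\ip lv\,\partial_kg\quad\text{on } Z.$$
So $\nabla g$ is proportional to $v$ along $Z$, and $Z$ is locally a hyperplane $\ip vy=b$.

The preimage of $Z$ in $\cc^n$ is a $\Gamma$-invariant proper analytic subset. It contains the whole hyperplane, and hence all the hyperplanes $\ip vy\in b+\ip v\Gamma$. These cannot accumulate, so the group $\ip v\Gamma\subset\rr$ is discrete. Therefore $v=m\a$, where $m\in\rr\setminus\{0\}$ and $\a\in\Lambda$ is one of the chosen primitive vectors. Thus $Z=\{e^{i\ip\a y}=c\}$ for some $c\in\cc^*$.

Suppose that $|c|=1$. Then $Z\cap\TT$ is a real hypersurface in $\TT$, and its generic point lies on no other singular divisor. At this point $R_\a$ tends to $0$ or to $\infty$, while $|R_\a|=1$ on $\TT$. This contradiction shows that $|c|\neq1$. By the second relation in (\ref{rk}), the conjugate hypersurface $\{e^{i\ip\a y}=1/\bar c\}$ is also a singular divisor, with opposite orders. The theorem is proved.
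\end{proof}

\section{Symmetry property and growth at infinity}

\subsection{The bound on the weights}

With each pair of singular divisors we associate a symmetric operator $Q_j$ of rank one on $\rr^n$ and its trace $n_j$, called the {\it weight}:
$$Q_ju=m_j\ip{\a_j}u\a_j,\qquad n_j=m_j|\a_j|^2=e_j(\a_j)\in\zz\setminus\{0\}.$$
For a finite set $J$ of indices put $Q_J=\sum_{j\in J}Q_j$.

\begin{theorem} \label{thinf} There are only finitely many singular divisors, and
\begin{equation}\nabla V(y)=\sum_jm_j\,\beta_{c_j}(\ip{\a_j}y)\,\a_j.\label{force}\end{equation}
For every set $J$ of indices, all the eigenvalues of $Q_J$ lie in the segment $[0,2]$.
\end{theorem}

We prove Theorem \ref{thinf} in Subsection 3.4. The idea is as follows. The symmetry property forces the coefficients $a_k$ to grow fast in the imaginary directions of $y$. But $F(x,y)=F(y,x)$, so $F$ cannot grow faster in $y$ than in $x$.

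\subsection{Means and maxima over tori}

Let $dy$ be the Haar probability measure on $\TT$. For a meromorphic function $h\not\equiv0$ on $G$ and for $u\in\rr^n$ set
$$M[h](u)=\int_\TT\log|h(y+iu)|\,dy.$$
If $h$ is holomorphic, then $M[h]$ is a convex function, see \cite{ron}. Let $\a\in\Lambda\setminus\{0\}$, $0<|c|<1$, $\ell=-\log|c|$ and $s=\ip\a u$. Jensen's formula gives
\begin{equation}M[1-ce^{-i\ip\a y}](u)=(s-\ell)^+,\qquad M[1-\bar ce^{i\ip\a y}](u)=(-s-\ell)^+,\label{jensen}\end{equation}
where $t^+=\max(t,0)$.

Choose a basis $k_1,\dots,k_n$ of $\Lambda$. The functions $Y_\nu=e^{i\ip{k_\nu}y}$ are coordinates on $G$. Let $\|h\|_r$ denote the maximum of $|h|$ over the polyannulus $\{e^{-r}\leq|Y_\nu|\leq e^r, \ \nu=1,\dots,n\}$. Thus $\|h\|_0=\max_\TT|h|$.

\begin{lemma} \label{lemmax} For every $\eps\in(0,1)$ there exists an $r>0$ such that every holomorphic function $h\not\equiv0$ on $G$ satisfies
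$$\log\|h\|_0\leq(1-\eps)M[h](0)+\eps\log\|h\|_r.$$
\end{lemma}

\begin{proof} Consider the annulus $e^{-\rho}\leq|Y|\leq e^\rho$ and its harmonic measure at a point $e^{i\theta_0}$. On each boundary circle this measure has density $\frac12P_\rho(\theta-\theta_0)$ with respect to $d\theta/2\pi$, where
$$P_\rho(\theta)=\sum_{m\in\zz}\frac{e^{im\theta}}{\cosh m\rho}.$$
This function tends to 1 uniformly, as $\rho\to\infty$. Choose $\rho$, and then $r>\rho$, so that $\eta:=\min P_\rho>0$ and $\eta^n(1-\rho/r)\geq1-\eps$.

Normalize $h$ by $\|h\|_r=1$. Then $\log|h|\leq0$ on the polyannulus. Apply the sub-mean inequality on the above annulus in each variable in turn. We obtain that $\log\|h\|_0$ is at most $\eta^n$ times the greatest of the means of $\log|h|$ over the $2^n$ tori $\{\log|Y_\nu|=\pm\rho\}$. The means over the tori $\{\log|Y_\nu|=\pm r\}$ are non-positive. So, by convexity, each of the former means is at most $(1-\rho/r)M[h](0)$. Since $M[h](0)\leq0$, we get $\log\|h\|_0\leq(1-\eps)M[h](0)$, as required.
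\end{proof}

\subsection{Two opposite estimates for the Fourier coefficients}

For $u\in\rr^n$ set
$$\varphi(u)=\log\max_{x,y\in\TT}|F(x+iu,y)|=\log\max_{x,y\in\TT}|F(x,y+iu)|.$$
The two expressions agree by $\sigma$-invariance. For real $y$ the symmetry property extends analytically in $x$, so $F(x+iu,y)=F(f(y)-x-iu,y)$. Hence $\varphi(-u)=\varphi(u)$. The second expression for $\varphi$ gives
\begin{equation}\log|a_k(y+iu)|\leq\varphi(u),\qquad y\in\TT,\label{cauchy}\end{equation}
and the first one gives
\begin{equation}\max_{k\in S}\|a_k\|_0\,e^{|\ip ku|}\leq e^{\varphi(u)}\leq\sum_{k\in S}\|a_k\|_0\,e^{|\ip ku|}.\label{phi}\end{equation}
The set $S$ spans $\rr^n$. Therefore $\varphi(sw)\to+\infty$, as $s\to+\infty$, for every $w\neq0$.

For $k\in S$ put $\mu_k=M[a_k](0)$. One has $\mu_{-k}=\mu_k$, by (\ref{sym}). Put $\ell_j=-\log|c_j|$.

\begin{proposition} \label{prmain} For every finite set $J$ of indices, every $k\in S$ and every $u\in\rr^n$ one has
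\begin{equation}2\mu_k+\sum_{j\in J}|e_j(k)|\left(|\ip{\a_j}u|-\ell_j\right)+\int_\TT\bigl|\log|R_k(y+iu)|\bigr|\,dy\leq2\varphi(u).\label{main}\end{equation}
\end{proposition}

\begin{proof} Since $a_{-k}=a_kR_k$, one has
$$\log|a_ka_{-k}|+\bigl|\log|R_k|\bigr|=2\max\left(\log|a_k|,\log|a_{-k}|\right).$$
Integrate this equality over the tori $\TT+iu$ and $\TT-iu$, and take the half-sum. The right-hand side contributes at most $2\varphi(u)$, by (\ref{cauchy}) and the evenness of $\varphi$. The integrals of $|\log|R_k||$ over the two tori are equal, by (\ref{rk}). It remains to estimate from below the contribution of $a_ka_{-k}$.

The quotient of the holomorphic functions $a_{-k}$ and $a_k$ has orders $\pm e_j(k)$ along $Z_j$ and $\bar Z_j$. So their product vanishes to order at least $|e_j(k)|$ along each of these divisors. Thus
$$a_ka_{-k}=h\prod_{j\in J}\left((1-c_je^{-i\ip{\a_j}y})(1-\bar c_je^{i\ip{\a_j}y})\right)^{|e_j(k)|},$$
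where $h$ is holomorphic on $G$. By (\ref{jensen}),
$$M[a_ka_{-k}](\pm u)=M[h](\pm u)+\sum_{j\in J}|e_j(k)|\left(|\ip{\a_j}u|-\ell_j\right)^+.$$
In particular, $M[h](0)=2\mu_k$. By convexity, $\frac12(M[h](u)+M[h](-u))\geq2\mu_k$. This proves (\ref{main}).
\end{proof}

Inequality (\ref{main}) bounds the numbers $\mu_k$ from above. The next proposition shows that they cannot all be too small.

\begin{proposition} \label{prcomp} Let $w\in\rr^n\setminus\{0\}$ and $\lambda>1$. There is no constant $C\geq0$ such that the inequality
\begin{equation}\mu_k\leq\varphi(sw)-\lambda s|\ip kw|+C|k|\label{comp}\end{equation}
holds for all $k\in S$ and for an unbounded set of values $s>0$ independent of $k$.
\end{proposition}

\begin{proof} Suppose the contrary. Take $\eps=1-\lambda^{-1}$ and the corresponding $r$ from Lemma \ref{lemmax}. The function $F$ is holomorphic on $G\times G$, so $\|a_k\|_r=O(e^{-N|k|})$ for every $N$. Hence there is a constant $C_1$ such that
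$$\eps\log\|a_k\|_r\leq C_1-(C+1)|k|\qquad\text{for all } k\in S.$$
Lemma \ref{lemmax} together with (\ref{comp}) yields
$$\log\|a_k\|_0\leq\lambda^{-1}\varphi(sw)-s|\ip kw|-|k|+C_1.$$
Substitute this to the right inequality in (\ref{phi}) with $u=sw$. The series $\sum_{k\in\Lambda}e^{-|k|}$ converges, so
$$\varphi(sw)\leq\lambda^{-1}\varphi(sw)+C_2,$$
where $C_2$ does not depend on $s$. Thus $\varphi(sw)$ is bounded from above on an unbounded set of values $s>0$. This contradicts the fact that $\varphi(sw)\to+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thinf}}

Below $C$ denotes constants that depend neither on $k$, nor on $u$. We will use the relations
$$|e_j(k)|\,|\ip{\a_j}u|=|\ip k{Q_ju}|,\qquad |e_j(k)|\,\ell_j\leq C|k|.$$

{\bf Step 1: the number of singular divisors is finite.} Let $J$ be a finite set of indices. Consider the non-negative symmetric operator $A=\sum_{j\in J}\operatorname{sign}(m_j)Q_j$. Omitting the integral in (\ref{main}), we get
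$$\mu_k\leq\varphi(u)-\tfrac12|\ip k{Au}|+C|k|.$$
Let $u$ run along an eigenline of $A$. Proposition \ref{prcomp} shows that the corresponding eigenvalue is at most 2. Therefore
$$\#J\leq\sum_{j\in J}|n_j|=\operatorname{tr}A\leq2n.$$
So there are at most $2n$ pairs of singular divisors.

\medskip

{\bf Step 2: the force is determined by its singularities.} The functions $\beta_c$ have periodic primitives. Hence there exists a function $U:\TT\to\rr$ such that
$$\nabla U(y)=\nabla V(y)-\sum_jm_j\beta_{c_j}(\ip{\a_j}y)\,\a_j.$$
By (\ref{beta}) and (\ref{ej}),
\begin{equation}R_k(y)=e^{2i\ip ky}E_k(y)\prod_jB_{c_j}(\ip{\a_j}y)^{e_j(k)},\label{fact}\end{equation}
where $E_k$ is holomorphic and has no zeros on $G$, and $E_k=e^{i\ip k{\nabla U}}$ on $\TT$. Taking the logarithms of the functions $E_k$ on $\cc^n$, we see that $\nabla U$ extends to an entire $\Gamma$-periodic map.

Suppose that $U$ is not constant. Then it has a Fourier coefficient $U_\nu\neq0$ with $\nu\in\Lambda\setminus\{0\}$. We estimate the $\nu$-th Fourier coefficient of the function $y\mapsto\log|R_k(y+iu)|$, treating the factors in (\ref{fact}) separately.

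- The first factor has constant modulus and contributes nothing.

- The factor with $B_{c_j}$ contributes only if $\a_j$ is parallel to $\nu$, and then $|e_j(k)|\leq C|\ip k\nu|$. For every $z\in\cc$ the Fourier coefficients of $\log|1-ze^{it}|$ with nonzero indices have moduli at most $\frac12$. So the total contribution of these factors is at most $C|\ip k\nu|$ in modulus.

- One has $\log|E_k(y+iu)|=-\Im\ip k{\nabla U(y+iu)}$. The $\nu$-th Fourier coefficient of this function equals $\ip k\nu\,U_\nu\sinh\ip\nu u$.

Take $u=s\nu$. For all large enough $s$ and all $k\in S$ we obtain
$$\int_\TT\bigl|\log|R_k(y+is\nu)|\bigr|\,dy\geq|\ip k\nu|\left(|U_\nu|\sinh(s|\nu|^2)-C\right)\geq4s|\ip k\nu|.$$
Now (\ref{main}) with $J=\emptyset$ gives (\ref{comp}) with $w=\nu$ and $\lambda=2$, which is impossible. Hence $U$ is constant, $E_k\equiv1$, and (\ref{force}) holds.

\medskip

{\bf Step 3: the bound by two.} Let $Q$ be the sum of all the operators $Q_j$. By (\ref{jensen}), the mean $M[B_{c_j}(\ip{\a_j}y)](u)$ differs from $\ip{\a_j}u$ by at most $\ell_j$. So (\ref{fact}) implies that
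$$\int_\TT\bigl|\log|R_k(y+iu)|\bigr|\,dy\geq|M[R_k](u)|\geq|\ip k{(2-Q)u}|-C|k|.$$
Apply (\ref{main}) to the set of all the indices. We get
$$2\mu_k+\sum_j|\ip k{Q_ju}|+|\ip k{(2-Q)u}|\leq2\varphi(u)+C|k|.$$
For every set $J$ of indices one has
$$2(1-Q_J)=(2-Q)+\sum_{j\notin J}Q_j-\sum_{j\in J}Q_j.$$
Therefore, by the triangle inequality,
$$\mu_k\leq\varphi(u)-|\ip k{(1-Q_J)u}|+C|k|.$$
Let $u$ run along an eigenline of the symmetric operator $1-Q_J$. By Proposition \ref{prcomp}, the corresponding eigenvalue has modulus at most 1. Hence the eigenvalues of $Q_J$ lie in $[0,2]$. Theorem \ref{thinf} is proved.

\section{Counting the weights. Proofs of the main results}

\subsection{Proof of Theorems \ref{thn} and \ref{th1}}

By Proposition \ref{prsplit}, it suffices to prove statement (ii) of Theorem \ref{thn} under assumption (\ref{assum}). The weight $n_j$ is a nonzero integer and an eigenvalue of $Q_j$. Theorem \ref{thinf} with $J=\{j\}$ therefore gives
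$$n_j\in\{1,2\}.$$
Let $\theta_{ij}$ be the angle between $\a_i$ and $\a_j$. The same theorem applied to the set of all the indices gives $\ip{Q\a_i}{\a_i}\leq2|\a_i|^2$, that is,
\begin{equation}\sum_jn_j\cos^2\theta_{ij}\leq2\qquad\text{for every } i.\label{count}\end{equation}

We claim that any two vectors $\a_i$ and $\a_j$ with $i\neq j$ are either orthogonal or equal.

Case 1): one of the two weights equals 2, say $n_i=2$. Then the $i$-th term in (\ref{count}) is already equal to 2. All the other terms are non-negative, so they vanish. Hence $\a_j\perp\a_i$.

Case 2): $n_i=n_j=1$. By (\ref{ej}), the number
$$\cos^2\theta_{ij}=m_im_j\ip{\a_i}{\a_j}^2=e_i(\a_j)\,e_j(\a_i)$$
is an integer, so it equals 0 or 1. In the latter case the vectors are parallel. Then they coincide, since only one primitive vector was chosen on each line.

The claim is proved. Let $\a$ be one of the vectors $\a_j$. By (\ref{count}), the weights of the indices $j$ with $\a_j=\a$ have sum at most 2. Recall that $m_j=n_j|\a|^{-2}$. The corresponding terms in (\ref{force}) thus add up to
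$$|\a|^{-2}(\beta_c+\beta_d)(\ip\a y)\,\a=\nabla\left(|\a|^{-2}S_{c,d}(\ip\a y)\right).$$
Here $c$ and $d$ are the two numbers $c_j$, if there are two such indices. If there is just one, then $c=c_j$, and $d=c_j$ for weight 2, while $d=0$ for weight 1. Summing over the distinct vectors $\a$, which are pairwise orthogonal, we obtain (\ref{split}). The constant of integration is included in $V_\perp$. Theorem \ref{thn} is proved.

Now let $n=1$, and let there be a non-constant entire integral. Then $W=\rr$, by (i). So (\ref{split}) consists of a constant and at most one Suris summand, with $\a_1=\nu\in\zz\setminus\{0\}$. We may choose the primitive vector to be positive. If there is no summand, we take $c=d=0$. This proves Theorem \ref{th1}.

\subsection{Proof of Corollaries \ref{corl} and \ref{core}}

Entire integrals are analytic, by Proposition \ref{prent}. By statement (i) of Theorem \ref{thn}, their Hamiltonian vector fields take values in the complexification of the symplectic subspace $W\times W$. At a point where $n$ integrals in involution are independent, these fields span an $n$-dimensional isotropic subspace. Hence $\dim W=n$, and $V_\perp$ is a constant. This proves Corollary \ref{corl}.

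Let $V$ be entire. Restricting (\ref{split}) to the line $\rr\a_j$, we see that $S_{c_j,d_j}$ is entire. Then the function $e^{iS'_{c_j,d_j}}=B_{c_j}B_{d_j}$ has no complex zeros, which means that $c_j=d_j=0$. So $V$ is constant along $W$. An entire integral $I$ depends only on the projections of $x$ and $p$ to $W$, and hence $I(x+p,p)=I(x,p)$. Its $k$-th Fourier coefficient with respect to $x$ is therefore annihilated by $e^{i\ip kp}-1$. For $k\neq0$ this coefficient vanishes, by continuity in $p$. Thus $I$ depends only on the projection of $p$ to $W$. This proves Corollary \ref{core}.

\subsection{Periodic points. Proof of Theorem \ref{thper}}

In the coordinates $X=e^{ix}$, $Y=e^{iy}$ on $(\cc^*)^2$ one has
$$\sigma(X,Y)=(Y,X),\qquad \tau(X,Y)=(R(Y)/X,Y),$$
where $R(e^{iy})=e^{if(y)}$. The function $R$ is rational, by assumption. The involution $\tau$ is biregular on the set $\mathcal U=\{R(Y)\neq0,\infty\}$, which contains the real torus.

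Let $E$ be the set of fixed points of $T^q$ in the real torus, where $q\geq1$ is such that $E$ is infinite. Both $\sigma$ and $\tau$ conjugate $T$ to $T^{-1}$, so they preserve $E$. The map $T^q$ is not the identity, since it acts non-trivially on the homology of the torus. Therefore the Zariski closure of $E$ has dimension one. Let $Z$ be the union of its one-dimensional components, and let $P(X,Y)$ be a reduced Laurent polynomial defining $Z$. The curve $Z$ is $\sigma$-invariant, and $Z\cap\mathcal U$ is $\tau$-invariant. Hence
\begin{equation}P\circ\sigma=\kappa X^aY^bP,\qquad P\circ\tau=\chi(Y)X^hP,\label{semi}\end{equation}
where $\kappa\in\cc^*$, $a,b,h\in\zz$, and $\chi$ is a rational function.

Replace $P$ by the product of $P^2$ and a monomial, chosen so that the highest and the lowest exponents of $X$ become opposite, and likewise for $Y$. Relations of the form (\ref{semi}) still hold. Comparing the extreme exponents in them, we get $a=b=h=0$. Since $\sigma$ and $\tau$ are involutions and $\tau$ fixes $Y$, one has $\kappa^2=\chi^2=1$. Therefore $P^2$ is invariant under $\sigma$ and $\tau$. It is non-constant, since it vanishes on $Z$. Thus it is a non-constant entire integral, and Theorem \ref{thper} follows from Theorem \ref{th1}.

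\end{document}
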